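\documentclass[10pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\JZ}{\mathcal{Z}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\KB}{\mathit{KB}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\ns}{ns}

\title{The classification of nonorientable maximal surfaces of least total curvature in the Lorentz-Minkowski 3-space}
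\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complete nonorientable maxfaces in Lorentz-Minkowski 3-space whose Gauss map has the least possible degree, four.
Besides the known families of genus one there are exactly six: five Klein bottles with one end, three of them new, and a new Klein bottle with two catenoidal ends.
We also prove that complete nonorientable maxfaces with embedded ends exist precisely in even genus.
\end{abstract}

\section*{Introduction}
The complete nonorientable minimal surfaces in $\R^3$ with small total curvature are known.
W. H. Meeks III proved that his M\"obius strip is the only one with total curvature $-6\pi$ \cite{M}.
F. J. L\'opez found a once-punctured Klein bottle with total curvature $-8\pi$ \cite{L1}, and later showed that there is no other example with this value \cite{L2}.
Surfaces of higher genus were obtained in \cite{LM}, and surfaces of arbitrary finite conformal type in \cite{AL}.

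In Lorentz-Minkowski 3-space $\L^3$, the global theory of maximal surfaces has to allow singularities \cite{C}, and the natural objects are the complete maxfaces of M. Umehara and K. Yamada \cite{UY}.
The role of the total curvature is played by the degree of the Gauss map $g$.

S. Fujimori and F. J. L\'opez \cite{FuL} proved that $\deg g$ is even and at least four for a complete nonorientable maxface, and began the classification in degree four.
They described the M\"obius strips, and they constructed two Klein bottles $\KB_1$, $\KB_2$ with one end.
They showed that these are the only one-ended Klein bottles of degree four \emph{having at least four symmetries}.
They also observed that the genus must be even if all ends are embedded.
Later, Fujimori and S. Kaneda \cite{FK} extended $\KB_1$ and $\KB_2$ to higher genus, and Kaneda \cite{Ka} treated the twice-punctured projective planes of degree four.
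To our knowledge, the classification of Klein bottles without a symmetry assumption has remained open, and no nonorientable example with all ends embedded has been published.

In this paper we complete the classification in degree four (Theorem \ref{th:main}).
The answer is different from the Euclidean one.
There are exactly five Klein bottles with one end, so the symmetry assumption in \cite{FuL} cannot be dropped.
There is exactly one Klein bottle with two ends, and both of its ends are catenoidal.
There is no example of genus greater than two.
We then construct surfaces with two catenoidal ends in every higher even genus, which shows that parity is the only restriction on the genus of a surface with embedded ends (Corollary \ref{co:emb}).

Without symmetry, the period problem on a Klein bottle involves several real parameters.
We write the Weierstrass data in terms of a single spinor and evaluate the periods in closed form.
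In each case this leaves one equation for the modulus, whose roots can be counted with a Riccati equation.
The spinor representation, and the skew-symmetric matrices that we use for planar ends, come from R. Kusner and N. Schmitt \cite{KS}.
The way of counting roots follows \cite{FuL, FK}.
The only numerical inputs are two tabulated values of complete elliptic integrals.

The paper has four sections.
Section \ref{sec:pre} collects what we need on maxfaces and elliptic functions.
The classification is proved in Section \ref{sec:cla}.
Section \ref{sec:exis} contains the surfaces of higher genus, and Section \ref{sec:sym} determines the symmetries of the six Klein bottles.

\section{Preliminaries}\label{sec:pre}
We write $\L^3=(\R^3, dx_1^2+dx_2^2-dx_3^2)$.
For a meromorphic function $g$ and a meromorphic differential $\eta$ on a Riemann surface, put
\[
\Phi=(\phi_1,\phi_2,\phi_3)=\bigl((1+g^2)\eta,\ i(1-g^2)\eta,\ 2g\eta\bigr).
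\]
The following description can serve here as the definition of a complete maxface.

\begin{Thm}[\cite{Ko, UY}]
The complete maxfaces are the maps $f=\Re\int\Phi:M\to\L^3$, where $M$ is a compact Riemann surface $\overline M$ with finitely many punctures, $(g,\eta)$ is meromorphic on $\overline M$, and the following conditions hold.
\begin{enumerate}
\item $\Phi$ has neither zeros nor poles on $M$.
\item At each puncture, $\Phi$ has a pole and $|g|\neq1$.
\item For every loop $\gamma$ in $M$,
\begin{equation}\label{eq:period}
\oint_\gamma g^2\eta+\overline{\oint_\gamma\eta}=0,\qquad \Re\oint_\gamma g\eta=0.
\end{equation}
\end{enumerate}
\end{Thm}

A complete \emph{nonorientable} maxface is the map $f':M'=M/\langle I\rangle\to\L^3$ induced by such an $f$, where $I$ is an antiholomorphic involution without fixed points and
\begin{equation}\label{eq:I}
g\circ I=1/\bar g,\qquad I^*\eta=\overline{g^2\eta}.
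\end{equation}
Its genus is $k$ if $\overline M$ has genus $k-1$.
The metric $(1+|g|^2)^2\eta\bar\eta$ has total curvature $-2\pi\deg g$ on $M'$.
Two maxfaces are \emph{similar} if they differ by a conformal reparametrization, an isometry of $\L^3$ and a homothety.
After an isometry we may assume that $g=0$ at any one chosen puncture.

\begin{Thm}[\cite{FuL}]\label{th:FL}
Let $f'$ be a complete nonorientable maxface of genus $k$, and let $\ell_j\geq2$ be the pole order of $\Phi$ at its $j$-th end. Then
\[
\deg g=k-2+\textstyle\sum_j\ell_j,
\]
and this number is even and at least $4$.
The $j$-th end is embedded if and only if $\ell_j=2$.
In particular, $k$ is even if all ends are embedded.
\end{Thm}

By \eqref{eq:period} the residue of $\Phi$ at a puncture $p$ is a real vector, and by \eqref{eq:I} it equals the residue at $I(p)$.
Hence the residues, taken once for each end of $M'$, add up to zero.
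If the end is embedded and $g(p)=0$, then $g^2\eta$ is holomorphic at $p$, so $\Res_p\eta=0$ by \eqref{eq:period}.
Thus the residue at an embedded end is parallel to the limit normal.
Such an end is \emph{planar} if the residue vanishes, and \emph{catenoidal} otherwise.

\begin{Lem}\label{le:types}
If $\deg g=4$, then $(k;\ell_1,\dots)$ is $(1;5)$, $(1;3,2)$, $(2;4)$ or $(2;2,2)$.
\end{Lem}

\begin{proof}
By Theorem \ref{th:FL} it suffices to show that $\ell_1\geq4$ when there is only one end.
In that case $\Phi$ has no residues. Let $g(p)=0$ at a puncture $p$.
The form $g\eta$ has a pole of order at least two at $p$, since otherwise $x_3$ would be bounded and hence constant.
If $\ell_1\leq3$, it follows that $\ell_1=3$ and that $g$ has a simple zero at $p$.
Then $g^2\eta$ has a simple pole, a contradiction.
\end{proof}

We next fix the notation for elliptic functions; see \cite[Chapters 16--18]{AS}.
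For a parameter $m\in(0,1)$, let $K,K',E$ be the complete elliptic integrals, and put
\begin{gather*}
R=1-m,\qquad P=1+R,\qquad H=E/K,\\
\nu=H-R,\qquad N=\tfrac23(PH-2R).
\end{gather*}
We regard all of these as functions of $R$.
Let $\wp$ and $\zeta$ belong to the lattice $\Lambda=2K\Z+2iK'\Z$, with $e_1=P/3$, $e_2=e_1-R$, $e_3=e_1-1$.
The Jacobi function $\cs$ satisfies $\cs(z+2K)=\cs z$, $\cs(z+2iK')=-\cs z$, and
\[
\cs^2=\wp-e_1,\qquad (\cs')^2=(\cs^2+1)(\cs^2+R),\qquad \cs(z+K)=-\sqrt R/\cs z.
\]
Also $\cs^2(x+iK')=-\dn^2x$.
For a half period $\omega$, with $e=\wp(\omega)$, we have
\[
(\wp(z)-e)(\wp(z+\omega)-e)=R_\omega,\qquad R_K=R,\quad R_{K+iK'}=-Rm,\quad R_{iK'}=m.
\]
The elliptic function
\[
h_{p,q}(z)=\zeta(z-p)-\zeta(z-q)+\zeta(p-q)
\]
has no constant term in its Laurent expansions at $p$ and $q$, and
$h_{p,q}^2=\wp(z-p)+\wp(z-q)+\wp(p-q)$.

For a $2K$-periodic meromorphic function $F$, let $[F]$ be its mean value on a horizontal line that avoids the poles.
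It is independent of the line if $F$ has no residues, and $\Re[F]$ is independent of the line if the residues are real.
We have $[\cs^2]=-H$.
With $A=\wp-e$, averaging $A''=6A^2+12eA+2R_\omega$ gives
\begin{equation}\label{eq:A2}
[A^2]=-2e[A]-R_\omega/3.
\end{equation}
In particular $[\cs^4]=(2PH-R)/3$ and $[(\cs')^2]=-N/2$.

Let $\D=2Rm\,\dfrac{d}{dR}$.

\begin{Lem}\label{le:H}
We have $\D H=\nu^2+Rm$ and
\begin{equation}\label{eq:ineq}
\sqrt R<H<P/2,\qquad 3H^2<PH+R.
\end{equation}
In particular $N>0$ and $dH/dR>1/2$. Moreover, $dH/dR<1$ for $R\geq1/5$.
\end{Lem}

\begin{proof}
The differential equation follows from Legendre's formulas for $dK/dm$ and $dE/dm$.
The function $y=\dn^2x$ takes its values in $[R,1]$ and satisfies $y(x+K)=R/y(x)$.
So the nonconstant function $(y+R/y)/2$ has mean $H$ and takes its values in $[\sqrt R,P/2]$.
Its square has mean $([\cs^4]+R)/2=(PH+R)/3$, which must exceed $H^2$.
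This proves \eqref{eq:ineq}.
The bounds on $dH/dR$ follow from $0<\nu<m/2$.
\end{proof}

We will use the standard expansions $H=1-m/2-m^2/16+O(m^3)$ as $R\to1$ and $H\sim2/\log(16/R)$ as $R\to0$.
From \cite[Table 17.1]{AS} we take
\begin{equation}\label{eq:num}
0.561<H(1/4)<0.562,\qquad H(1/20)>0.364.
\end{equation}
By Lemma \ref{le:H} these give
\begin{equation}\label{eq:num2}
0.51<H(1/5)<0.54,\qquad H(8/29)>4/7.
\end{equation}
Roots will be counted by the following remark.

\begin{Rem}\label{re:sturm}
Suppose $\D G=bG+\Theta$ with $b$ and $\Theta$ continuous.
After multiplication by a positive integrating factor, $G$ is strictly increasing where $\Theta>0$ and strictly decreasing where $\Theta<0$.
\end{Rem}

Every conformal Klein bottle is the quotient of $\C/\Lambda$ by $I(z)=\bar z+K$, for a unique $R\in(0,1)$.
For a meromorphic function $F$, put $F^*(z)=\overline{F(\bar z+K)}$.

\begin{Lem}\label{le:spin}
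Let $f'$ have genus two, and let all $\ell_j$ be even. Up to similarity,
\begin{equation}\label{eq:spin}
g=s^*/s,\qquad \eta=s^2dz,
\end{equation}
where $s$ is meromorphic, $s(z+2K)=s(z)$, and $s(z+2iK')=\varepsilon s(z)$ with $\varepsilon=\pm1$.
Conversely, for any such $s$ the data \eqref{eq:spin} satisfy \eqref{eq:I}, and $\Phi$ has no zeros exactly when $s$ and $s^*$ have no common zero.
If $s^2$ has no residues, then \eqref{eq:period} is equivalent to
\begin{equation}\label{eq:per}
ss^*\text{ has real residues},\qquad [s^2]=0,\qquad \Re[ss^*]=0.
\end{equation}
\end{Lem}

\begin{proof}
All zeros and poles of $\eta$ have even order, so $\eta=s^2dz$ with $s$ meromorphic on $\C$.
By \eqref{eq:I}, $s^*=\pm gs$.
Replacing $g$ by $-g$ only reflects the surface, so we may take $s^*=gs$.
Then $s(z+2K)=s^{**}(z)=g^*s^*=s(z)$. The converse statements are immediate.

Suppose $s^2$ has no residues.
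The first condition in \eqref{eq:per} is then \eqref{eq:period} for the loops around the punctures.
The other two are \eqref{eq:period} for a horizontal cycle, because $[(s^*)^2]=\overline{[s^2]}$.
A vertical cycle gives no further condition, since $I$ reverses its homology class in $\overline M$ and preserves $\Re\Phi$.
\end{proof}

We obtain a similar surface if we multiply $s$ by a constant, or replace it by $\overline{s(\bar z)}$, or by $s(\pm z+c)$ with $c\in\R+iK'\Z$.
The numbers $R$ and $\varepsilon$ are similarity invariants.
We may therefore place one puncture at
\begin{equation}\label{eq:pq}
p=it/2,\qquad 0\leq t\leq K',
\end{equation}
and we write
\begin{gather*}
q=I(p),\qquad \delta=p-q\equiv K+it,\qquad X=\cs(z-p),\qquad Y=\cs(z-q),\\
a=\cs\delta\in i\R,\qquad a'=\cs'\delta\in\R,\qquad \tau=-a^2.
\end{gather*}
Then $X^*=Y$, $Y^*=X$ and $a'^2=(R-\tau)(1-\tau)$.
As $t$ runs from $0$ to $K'$, the number $\tau$ increases from $0$ to $R$.

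\section{Classification}\label{sec:cla}
Let $\JZ(x)=\int_0^x(\dn^2-H)$ be Jacobi's zeta function.
Table \ref{tab:data} defines six surfaces through \eqref{eq:spin}, with punctures at the poles of $s$ and $s^*$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|l|l|c}
 & $s$ & conditions & $R\approx$\\ \hline
$\KB_1$ & $aX'+\sqrt{Rm}\,Y$ & $t=K'$, & $0.029$\\
$\KB_2$ & (the same) & $H(1-2R+3\sqrt{Rm})=3\sqrt{Rm}-R$ & $0.32$\\ \hline
$\KB_3$ & $aX'+a'X+(R/H)Y$ & $\tau=N/H$,\ \ $N^2=R(H^2-R)$ & $0.27$\\ \hline
$\KB_4$ & $\wp(z-p)-e_2+\sqrt{\frac{Rm}{2H-1}}\,h_{p,q}$ & $t=K'$,\ \ $(1-2R)\nu=Rm$ & $0.225$\\ \hline
$\KB_5$ & $\wp(z-p)-e_2+\nu+i\sqrt{\nu^2+Rm}$ & $t=K'$,\ \ $(1-2R)\nu=3\nu^2+Rm$ & $0.023$\\ \hline
$\KB_6$ & $h_{0,\,-x-iK'}$,\ \ $0<x<K$ & $\dn^2x=P-2H$, & $0.033$\\
 & & $m\JZ(x)\sn x\cn x=H\dn x$ &
\end{tabular}
\caption{The six Klein bottles. The approximate values are not used in the proofs.}\label{tab:data}
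\end{table}

\begin{Thm}[Classification]\label{th:main}
The conditions in Table $\ref{tab:data}$ determine six complete nonorientable maxfaces with $\deg g=4$, no two of which are similar.
Every complete nonorientable maxface with $\deg g=4$ is similar to one of the following.
\begin{enumerate}
\item A M\"obius strip or a twice-punctured projective plane, as described in Proposition $\ref{pr:one}$.
\item One of the five Klein bottles $\KB_1,\dots,\KB_5$ with one end.
\item The Klein bottle $\KB_6$ with two catenoidal ends.
\end{enumerate}
\end{Thm}

By Lemma \ref{le:types}, the theorem follows from the next four propositions.

\begin{Prop}\label{pr:oneend}
Up to similarity, there are exactly five complete maxfaces of genus two with one end and $\deg g=4$, namely $\KB_1,\dots,\KB_5$.
\end{Prop}

\begin{proof}
We normalize as in \eqref{eq:pq}, with $g(p)=0$.
Then $s$ has a double pole at $p$, at most a simple pole at $q$, and no other poles.
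Since $\Phi$ has no residues, $[ss^*]$ is real, and the period problem reads
\begin{equation}\label{eq:four}
\Res_qs^2=0,\qquad \Res_pss^*=0,\qquad [s^2]=0,\qquad [ss^*]=0.
\end{equation}
Conversely, a solution of \eqref{eq:four} gives a surface of the required kind if $s$ and $s^*$ have no common zero.

\medskip\noindent\textbf{Step 1: the case $\varepsilon=-1$.}
Here $s=\alpha X'+\beta X+\kappa Y$ with $\alpha\neq0$.
Comparing Laurent expansions gives $XY=a'+ah_{p,q}$.
Thus $Q:=[XY]=a'+aU$, where $U=[h_{p,q}]$.
As a function of the complex variable $\delta$, this satisfies $U'=[\wp]-\wp(\delta)=\tau-H$.
Since $\cs''\delta=a(P-2\tau)$, we obtain
\begin{equation}\label{eq:Q}
\begin{aligned}
-[X'Y]=[XY']&=Q'=a(P-H-\tau)+a'U,\\
-[X'Y']&=Q''=a'(P-2H-2\tau)+a(P-2\tau)U.
\end{aligned}
\end{equation}

\emph{We first exclude $\kappa=0$.}
Let $s=X'+\beta X$.
Then $[s^2]=-N/2-\beta^2H$, so $\beta=ib$ with $b$ real and $b^2=N/(2H)$.
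The last inequality in \eqref{eq:ineq} says exactly that
\begin{equation}\label{eq:b}
b^2<P-2H.
\end{equation}
Put $w=P-2\tau-b^2$. From $s^*=Y'-ibY$ and \eqref{eq:Q},
\begin{align*}
\Res_pss^*&=2iba'-aw,\\
[ss^*]&=a'(2H-w)+2iba(P-H-\tau)+U\Res_pss^*.
\end{align*}
As $a$ and $a'$ do not vanish together, the first expression can vanish only if $a\neq0$. Then \eqref{eq:four} gives
\[
\tau w^2=4b^2a'^2=b^2\bigl((w+b^2)^2-m^2\bigr),\qquad w(2H-w)=4b^2(P-H-\tau).
\]
Since $P-H-\tau\geq1-H>0$, we have $w>0$.
By \eqref{eq:b}, $2H-w<2\tau$ and $2(P-H-\tau)>w+2b^2$.
So the second equation implies $\tau w>b^2(w+2b^2)$, and then the first implies $b^2>m$.
This contradicts \eqref{eq:b}, because $P-2H<m$.

\emph{Now let $\kappa\neq0$.}
The condition $\Res_qs^2=0$ means $\alpha a'=\beta a$.
Hence $a\neq0$, and we may take
\[
s=s_0+\kappa Y,\qquad s_0=aX'+a'X,\qquad s_0^*=-aY'+a'Y.
\]
Write $v=z-p$ and $\cs v=1/v+c_1v+\cdots$. Then
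\[
s=-\frac a{v^2}+\frac{a'}v+a(\kappa+c_1)+O(v),\qquad
s^*=\frac{\bar\kappa}v+(R-\tau^2+c_1\bar\kappa)v+O(v^2).
\]
From \eqref{eq:Q},
\begin{gather*}
[s_0^2]=\tau N/2-Ha'^2,\qquad [s_0Y]=R-\tau H,\qquad [s_0X]=[s_0^*Y]=-Ha',\\
[s_0s_0^*]=a'(R+\tau^2)+a(\tau^2-R)U.
\end{gather*}
Therefore
\begin{align*}
\Res_pss^*&=a(|\kappa|^2+\tau^2-R),\\
[ss^*]&=a'(R+\tau^2+|\kappa|^2-2H\Re\kappa)+U\Res_pss^*,\\
[s^2]&=-H(\kappa+\tau)^2+2R(\kappa+\tau)-HR+2N\tau.
\end{align*}
So \eqref{eq:four} is equivalent to
\begin{gather}
|\kappa|^2+\tau^2=R,\qquad a'(R-H\Re\kappa)=0,\label{eq:k1}\\
H^2(\kappa+\tau-R/H)^2+R(H^2-R)=2NH\tau.\label{eq:k2}
\end{gather}

\emph{Suppose $a'=0$.}
Then $t=K'$, $\tau=R$ and $|\kappa|^2=Rm$.
If $\kappa$ were not real, \eqref{eq:k2} would force $\Re\kappa=R/H-R$, and its left side would equal $2R^2H(H-1)<0$.
So $\kappa$ is real.
With $r=R/\kappa$ we have $R=r^2/(1+r^2)$, $\kappa=r/(1+r^2)$ and $\D=r\,d/dr$, and \eqref{eq:k2} becomes
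\[
(1-H)(1+3r-r^2)=1.
\]
As $0<H<1$, this requires $0<r<3$.
Let $H_0=1-1/(1+3r-r^2)$ and $G=H-H_0$. By Lemma \ref{le:H},
\[
\D G=(H+H_0-2R)G+\frac{3r(r^3-3r^2+4r-1)}{(1+r^2)(1+3r-r^2)^2}.
\]
The cubic is increasing, so $G$ has at most two zeros by Remark \ref{re:sturm}.
It is positive for small $r$ and at $r=3$.
At $r=1/2$ it equals $H(1/5)-5/9<0$.
Hence there are exactly two solutions, which are $\KB_1$ and $\KB_2$.
Neither has $r=1$, since $H(1/2)>\sqrt{1/2}>2/3$. So $\kappa\neq\tau$ for both.

\emph{Suppose $a'\neq0$.}
Then $\Re\kappa=R/H$, and the imaginary part of \eqref{eq:k2} gives $\Im\kappa=0$.
The equations \eqref{eq:k1} and \eqref{eq:k2} reduce to
\begin{equation}\label{eq:k3}
\kappa=\frac RH,\qquad \tau=\frac NH=\frac23(P-2\kappa),\qquad \kappa^2+\tau^2=R.
\end{equation}
The last two imply $(1-\kappa)^2+\tau^2=3\tau/2$. With $u=\tau/(1-\kappa)>0$ we get
\begin{equation}\label{eq:u}
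\kappa=1-\frac{3u}{2(1+u^2)},\qquad \tau=\frac{3u^2}{2(1+u^2)},\qquad R=\frac{4-12u+13u^2}{4(1+u^2)}.
\end{equation}
The inequality $H<P/2$ means $0<\kappa P-2R=\tau(3\kappa-4\tau)/2$, that is, $u<1/2$.
In particular $\kappa\neq\tau$.

As $u$ runs from $0$ to $1/2$, $R$ decreases from $1$ to $1/4$.
Thus \eqref{eq:u} defines $\kappa$ as a function $\kappa_0(R)$ on $(1/4,1)$, and \eqref{eq:k3} holds exactly at the zeros of $G=R/H-\kappa_0$.
Lemma \ref{le:H} gives $\D(R/H)=2R/H-R-(R/H)^2$, while $d\kappa_0/dR=(1-u^2)/((1-2u)(2+u))$. Hence
\[
\D G=\Bigl(2-\frac RH-\kappa_0\Bigr)G+\frac{9u^2(4-12u-11u^2+30u^3-9u^4)}{8(1+u^2)^2(1-2u)(2+u)}.
\]
The quartic decreases on $[0,1/2]$ and changes sign there.
So, up to an integrating factor, $G$ first decreases and then increases with $R$.
Near $R=1$ we have $R/H=1-m/2-3m^2/16+O(m^3)$ and $\kappa_0=1-m/2-m^2/8+O(m^3)$, so $G<0$.
Therefore $G$ has at most one zero.

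At $u=1/2$ and $u=2/5$, the pair $(R,\kappa_0)$ equals $(1/4,2/5)$ and $(8/29,14/29)$.
By \eqref{eq:num} and \eqref{eq:num2}, $G$ is positive at the first point and negative at the second.
So there is exactly one zero, and it satisfies
\begin{equation}\label{eq:loc}
1/4<R<8/29,\qquad \tau>6/29.
\end{equation}
We must check that $\tau<R$, which is equivalent to $H<4R/(2-R)$.
This holds at $R=1/4$ by \eqref{eq:num}, and it persists for larger $R$ because $dH/dR<1$.
So $t\in(0,K')$ is uniquely determined, and we obtain $\KB_3$.

\emph{These three solutions have no common zeros of $s$ and $s^*$.}
The addition formula $(X^2+\tau)Y=a'X-aX'$ gives $s_0Y=R+\tau X^2$ and $s_0=2a'X-(X^2+\tau)Y$. Hence
\begin{gather*}
sY=R+\tau X^2+\kappa Y^2,\qquad s^*X=R+\tau Y^2+\kappa X^2,\\
X^2Y^2+\tau(X^2+Y^2)+R=2a'XY.
\end{gather*}
Since $\kappa\neq\tau$, at a common zero we would have $X^2=Y^2=-R/(\kappa+\tau)$.
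The last identity would then give $|a'|=\kappa^2/(\kappa+\tau)$.
This is impossible when $a'=0$.
For $\KB_3$, \eqref{eq:loc} gives
\[
a'^2<\frac{2\cdot23}{29^2}<0.06,\qquad
\frac{\kappa^4}{(\kappa+\tau)^2}\geq\frac{(R-\tau^2)^2}{2R}>\frac{Rm^2}2>0.06.
\]

\medskip\noindent\textbf{Step 2: the case $\varepsilon=1$.}
Let $h=h_{p,q}$, so that $h^*=-h$, and write $s=\wp(z-p)+\kappa h+c$.
The condition $\Res_qs^2=0$ means that $\kappa=0$ or $c=-\wp(\delta)$.
In both cases $\Res_pss^*=\wp'(\delta)$, so $\delta\equiv K$ or $\delta\equiv K+iK'$.

Put $e=\wp(\delta)$, $A=\wp(z-p)-e$, $B=\wp(z-q)-e$ and $n=-[A]$. Then
\[
(3e,\,n,\,R_\delta)=(P,\,H,\,R)\quad\text{or}\quad(1-2R,\,\nu,\,-Rm),
\]
respectively, and
\[
AB=R_\delta,\qquad h^2=A+B+3e,\qquad Ah=-A'/2,\qquad Bh=B'/2.
\]
We have $s=A+\kappa h+\gamma$ and $s^*=B-\bar\kappa h+\bar\gamma$ with $\kappa\gamma=0$.
By \eqref{eq:A2}, the remaining conditions in \eqref{eq:four} are
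\begin{align}
2en-R_\delta/3+\kappa^2(3e-2n)+\gamma^2-2n\gamma&=0,\label{eq:t1}\\
R_\delta-|\kappa|^2(3e-2n)+|\gamma|^2-2n\Re\gamma&=0.\label{eq:t2}
\end{align}

\emph{Suppose $\kappa\neq0$}, so that $\gamma=0$.
Then $R_\delta=|\kappa|^2(3e-2n)$, and $\kappa^2$ is real.
Moreover $3en=-R_\delta$ if $\kappa$ is real, and $3en=2R_\delta$ if $\kappa$ is imaginary.
For $\delta\equiv K$ both are impossible, since $PH>2R$.
For $\delta\equiv K+iK'$, the second would give $\nu=2Rm/(2R-1)>m$, which is false.
So $\delta\equiv K+iK'$, $R<1/2$, and
\[
H=H_0:=R+\frac{Rm}{1-2R},\qquad \kappa^2=\frac{Rm}{2H-1}>0.
\]
At a zero of $H-H_0$,
\[
\frac{dH}{dR}=\frac12+\frac{Rm}{2(1-2R)^2}<2+\frac{2Rm}{(1-2R)^2}=\frac{dH_0}{dR},
\]
so there is at most one zero.
Since $H_0(1/5)=7/15$ and $H_0(1/4)=5/8$, there is one in $(1/5,1/4)$, and there $1/2<H<0.562$.
The substitution $z\mapsto2p-z$ changes the sign of $\kappa$, so we obtain the single surface $\KB_4$.

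At a common zero of $s$ and $s^*$ we would have $A=-\kappa h=-B$.
Then $h^2=3e$ and $R_\delta=-3e\kappa^2$.
Together with $R_\delta=\kappa^2(3e-2n)$ this gives $n=3e$, that is, $H=1-R>3/4$, a contradiction.

\emph{Suppose $\kappa=0$.}
The equation \eqref{eq:t1} says $(\gamma-n)^2=[A]^2-[A^2]$.
This is negative, because $A$ is real and nonconstant on the line $\Im(z-p)=K'$.
So $\Re\gamma=n$ and $|\gamma|^2=[A^2]$, and \eqref{eq:t2} becomes $3n^2-3en-R_\delta=0$.
For $\delta\equiv K$ this contradicts \eqref{eq:ineq}.
For $\delta\equiv K+iK'$ it reads
\[
G:=3\nu^2-(1-2R)\nu+Rm=0.
\]
Using $\D\nu=\nu^2-Rm$, we find that at a zero of $G$,
\[
\D G=3\nu(2\nu-1+2R)^2.
\]
This is positive, since $2\nu=1-2R$ would give $G=\nu^2+Rm\neq0$.
As $G<0$ for small $R$ and $G>0$ for $R\geq1/2$, there is exactly one zero.
There $\gamma=\nu\pm i\sqrt{\nu^2+Rm}$, and the two signs are exchanged by $s(z)\mapsto\overline{s(-\bar z)}$.
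This is $\KB_5$.
A common zero of $s$ and $s^*$ would give $-Rm=AB=|\gamma|^2$, which is absurd.

\medskip
Finally, $\varepsilon$ separates $\KB_1,\KB_2,\KB_3$ from $\KB_4,\KB_5$.
Among the first three, only $\KB_3$ has $2\delta\notin\Lambda$, and the other two have different values of $R$.
The Gauss map is branched at the end of $\KB_5$, but not at the end of $\KB_4$.
So no two of the five surfaces are similar.
\end{proof}

We turn to genus two with two embedded ends.
The two residues are opposite, so the ends are both planar or both catenoidal.

\begin{Prop}\label{pr:planar}
There is no complete nonorientable maxface of genus two with exactly two ends, both planar.
\end{Prop}

\begin{proof}
Suppose there is one. Let $a_1,\dots,a_4$ be the punctures, and let $V$ be the two-dimensional space spanned by $s$ and $s^*$.
For $u,v\in V$, the product $uv$ has no residues and $[uv]=0$.
At each $a_j$ some element of $V$ has a simple pole.
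It follows that no element of $V$ has a constant term at any $a_j$.

\emph{Let $\varepsilon=1$.}
Let $V_0\supset V$ be the space of functions $c+\sum u_j\zeta(z-a_j)$, $\sum u_j=0$, without constant terms at the $a_j$.
It is the kernel of a nonzero skew-symmetric $5\times5$ matrix acting on $(u_1,\dots,u_4,c)$, so $\dim V_0=3$.
For $\{i,j,k,l\}=\{1,2,3,4\}$ there is thus a nonzero element of $V_0$ with $u_k=u_l=0$.
It has poles at $a_i,a_j$ and zeros at $a_k,a_l$, so $a_i+a_j\equiv a_k+a_l$ by Abel's theorem.
Hence all the differences $a_i-a_j$ are half periods.

Then $V_0$ is spanned by $\cs$, $\ds$ and $\ns$, evaluated at $2(z-a_1)$.
The product of two of these is the derivative of the third up to sign.
So the form $[uv]$ is diagonal in this basis, with entries $-H$, $R-H$, $1-H$.
It is nondegenerate and cannot vanish on the plane $V$.

\emph{Let $\varepsilon=-1$.}
Write $u=\sum u_j\cs(z-a_j)$ and $a_{ij}=a_i-a_j$.
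Then $V$ is the kernel of the nonzero skew-symmetric matrix $(\cs a_{ij})$, whose diagonal entries are taken to be zero. Hence
\begin{equation}\label{eq:pf}
\cs a_{12}\cs a_{34}-\cs a_{13}\cs a_{24}+\cs a_{14}\cs a_{23}=0,
\end{equation}
and a suitable basis $u,v$ of $V$ satisfies $(u_iv_j-u_jv_i)^2=\sigma_{kl}$, where $\sigma_{kl}=\cs^2a_{kl}$.

Put $F_j=\cs^2(z-a_j)+H$.
Since $uv$ has no residues and mean zero, $uv=\sum u_jv_jF_j$, and similarly for $u^2$ and $v^2$.
The identity $u^2v^2=(uv)^2$ becomes $\sum_{i<j}\sigma_{kl}F_iF_j=0$.
Its double pole at $a_i$ gives
\begin{equation}\label{eq:tri}
\sigma_{12}\sigma_{34}+\sigma_{13}\sigma_{24}+\sigma_{14}\sigma_{23}+H(\sigma_{jk}+\sigma_{kl}+\sigma_{lj})=0.
\end{equation}
Comparing these four equations, we get $\sigma_{ij}=\sigma_{kl}$, that is, $a_{ij}\equiv\pm a_{kl}$.
After relabeling, $a_{12}\equiv a_{34}$.
Then $a_{14}\equiv\pm a_{23}$ shows that $a_{12}$ or $a_{13}$ is a half period.
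So we may assume that $a_{12}=a_{34}=\omega$ is a half period. Put
\[
\sigma_0=\cs^2\omega,\qquad \sigma_1=\cs^2a_{13},\qquad \sigma_2=\cs^2(a_{13}+\omega).
\]
Then $(\sigma_1-\sigma_0)(\sigma_2-\sigma_0)=R_\omega$, and \eqref{eq:tri} reads $\sum\sigma_j^2+H\sum\sigma_j=0$.

If $\omega\equiv K$, then $\sigma_0=0$, and \eqref{eq:pf} gives $\sigma_1=\sigma_2=\pm\sqrt R$. This leads to $H=\sqrt R$.
Otherwise \eqref{eq:pf} gives $\sigma_1+\sigma_2=\sigma_0$.
Hence $\sigma_1\sigma_2=R_\omega$ and $\sigma_0^2-R_\omega+H\sigma_0=0$.
This means $H=1$ if $\omega\equiv K+iK'$, and $H=R$ if $\omega\equiv iK'$.
All three values contradict \eqref{eq:ineq}.
\end{proof}

\begin{Prop}\label{pr:cat}
Up to similarity, $\KB_6$ is the only complete nonorientable maxface of genus two with exactly two ends, both catenoidal.
\end{Prop}

\begin{proof}
The limit normals are parallel, so we can choose punctures $p_1=p$ and $p_2$ over the two ends with $g(p_1)=g(p_2)=0$.
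Then $s$ has simple poles without constant terms at $p_1$ and $p_2$, and no other poles.
We have to solve \eqref{eq:per} with $\rho:=\Res_{p_1}ss^*\neq0$.

\medskip\noindent\textbf{Step 1: the case $\varepsilon=-1$.}
Here $s=\cs(z-p_1)+b\cs(z-p_2)$ and $\cs(p_1-p_2)=0$, so we may take $p_2=p_1+K$.
From $[s^2]=-H(1+b^2)-2\sqrt R\,b=0$ and $H>\sqrt R$ we get $\Re b=-\sqrt R/H$.
With $c=\cs(it)\in i\R$ we have $\rho=-\sqrt R/c+\bar bc$.
This is real only if $c^2=-H$, whereas $\cs^2(it)\leq-1$.
So this case does not occur.

\medskip\noindent\textbf{Step 2: reduction to one equation when $\varepsilon=1$.}
Now $s=h_{p_1,p_2}$. Put $\lambda=p_1-p_2$.
The condition $[s^2]=\wp(\lambda)+2[\wp]=0$ says
\[
\cs^2\lambda=2H-P\in(-1,0).
\]
Hence $\lambda$ lies on $K+i\R$ or on $\R+iK'$, modulo $\Lambda$.
We have $\rho=\zeta(\delta)+\zeta(\bar\lambda)-\zeta(\delta+\bar\lambda)$.
Since $\Re\zeta(jK+iy)=j\zeta(K)$ for $j\in\Z$ and $y\in\R$, the number $\rho$ would be imaginary if $\lambda\in K+i\R$.
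So, after exchanging the ends if necessary,
\[
\lambda=x+iK',\qquad 0<x<K,\qquad y:=\dn^2x=P-2H.
\]
Such an $x$ exists exactly when $y>R$, that is, when $R<R_0$, where $H(R_0)=1/2$.
By \eqref{eq:num2}, $R_0<1/5$. Put
\[
\alpha=1-y=2H-R,\quad \beta=y-R=1-2H,\quad \Pi=m\sn x\cn x\dn x=\sqrt{\alpha\beta y}.
\]
Since $\bar\lambda\equiv\lambda$ and $\wp'(\lambda)=2\Pi$, the addition formula gives
\[
\rho=\frac{2\Pi-\wp'(\delta)}{2(\wp(\delta)-\wp(\lambda))}.
\]
Here $\wp'(\delta)$ is imaginary, so $\rho$ is real exactly when $\delta\equiv K$ or $\delta\equiv K+iK'$.
In that case $s^*(z)=s(z+\delta)$, and $s$ is even about $(p_1+p_2)/2$.
So $ss^*$ has residue $\rho$ at $p_1$ and $q_1=I(p_1)$, and residue $-\rho$ at $p_2$ and $q_2=I(p_2)$.

Let $Z(z)=\zeta(z)+[\wp]z$.
Its real part is $\Lambda$-periodic and has mean zero on horizontal lines.
Moreover $\Re Z(\delta)=0$ and $\Re Z(\lambda)=\JZ:=\JZ(x)$.
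For some constant $C$,
\[
ss^*=\rho\bigl(Z(z-p_1)+Z(z-q_1)-Z(z-p_2)-Z(z-q_2)\bigr)+C,
\]
and $\Re[ss^*]=\Re C$.
We compare the constant terms at $p_1$ and use $\rho=\JZ-\Re Z(\lambda+\delta)$. The result is
\[
\Re C=\wp(\lambda+\delta)-\wp(\delta)+\rho(2\JZ-\rho).
\]
Thus the last period condition is $2\JZ=\rho+R_\delta/\Pi$.
Here $\rho=\Pi/y$ if $\delta\equiv K$, and $\rho=\Pi/\beta$ if $\delta\equiv K+iK'$.
In these two cases the condition simplifies, respectively, to
\[
G_1:=\JZ-\frac{Hy}\Pi=0\qquad\text{and}\qquad G_2:=\JZ-\frac{\nu\beta}\Pi=0.
\]

\medskip\noindent\textbf{Step 3: the zeros of $G_1$ and $G_2$ on $(0,R_0)$.}
Put $J=\D H=\nu^2+Rm$. Then $\D y=-2\nu^2$, $\D\alpha=2\nu^2$ and $\D\beta=-2J$, so
\[
\frac{\D\Pi}\Pi=\frac{\nu^2}\alpha-\frac J\beta-\frac{\nu^2}y.
\]
Let $\varphi$ be the amplitude of $x$, so that $\JZ=E(\varphi|m)-HF(\varphi|m)$.
From $\sin^2\varphi=\alpha/m$ we get $\D\varphi=H^2\sqrt y/\Pi$.
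We have $\partial\JZ/\partial\varphi=(y-H)/\sqrt y$.
At fixed $\varphi$, Legendre's formulas give $\nu\JZ-H\Pi/y$ for the $\D$-derivative of $\JZ$.
Since $H(y-H)-\alpha\beta=-\nu(1-H)$, the total derivative is
\[
\D\JZ=\nu\JZ-\frac{\nu H(1-H)}\Pi.
\]
It follows that $\D G_j=\nu G_j+\Theta_j$, where
\[
\Theta_1=\frac y\Pi\Bigl(\frac{H\nu^2}\alpha-\frac{(1-H)J}\beta\Bigr),\qquad
\Theta_2=\frac\beta\Pi\Bigl(Rm-\nu^2+\frac{\nu^3}\alpha-\frac{\nu^3}y\Bigr).
\]

We have $H<\alpha$, $\beta<1-H$ and $\nu^2<J$, so $\Theta_1<0$.
Hence $G_1$ has at most one zero.
As $R\to R_0$ we have $\beta\to0$, and $G_1\to-\infty$.
As $R\to0$ we have $\JZ\geq x(y-H)\geq\sqrt\alpha\,(1-o(1))$, while $Hy/\Pi\sim\sqrt\alpha/2$.
So $G_1>0$ for small $R$, and $G_1$ has exactly one zero.

We claim that $\Theta_2<0$ as well. Since $\alpha>2\nu$, it suffices to prove
\begin{equation}\label{eq:claim}
Rm\leq\frac{\nu^2}2+\frac{\nu^3}y.
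\end{equation}
The ratio $\nu^2/(Rm)$ is decreasing on $(0,R_0]$, because
\[
\D\log\frac{\nu^2}{Rm}=2(H+R-1)-\frac{2Rm}\nu<0.
\]
At $R=1/20$ we have $\nu>0.314$ by \eqref{eq:num}, so the ratio exceeds $2$.
This proves \eqref{eq:claim} for $R\leq1/20$.

On $[1/20,R_0]$, the derivative $\D\nu=\nu^2-Rm$ can only change sign from positive to negative.
Hence $\nu\geq\min\{0.314,\,1/2-R_0\}>0.3$, and $y=m-2\nu<0.4-R$.
Using $0.6R(0.4-R)\leq0.024$, we obtain
\[
\frac{\nu^2}2+\frac{\nu^3}y>0.045+\frac{0.027}{0.4-R}>0.04+0.6R\geq Rm.
\]
This proves the claim.
Since $G_2\to0$ as $R\to R_0$, Remark \ref{re:sturm} shows that $G_2>0$ on $(0,R_0)$.

So the period problem has exactly one solution.
It has $\delta\equiv K$, hence $p_1=0$, and it is the one listed as $\KB_6$.
If $s$ and $s^*$ had a common zero $z_0$, then $z_0$ and $I(z_0)$ would be the two zeros of $s$.
Their sum is real, while the sum of the poles is $-x-iK'$.
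This contradicts Abel's theorem, so $\KB_6$ is a complete maxface.
\end{proof}

The surfaces of genus one were studied in \cite{FuL} and \cite{Ka}, and we claim nothing new about them.
For completeness we give their equations in the present notation.
Here $\overline M=\C\cup\{\infty\}$, $I(z)=-1/\bar z$ and $s^*(z)=\overline{s(-1/\bar z)}$.

\begin{Prop}\label{pr:one}
Up to similarity, the complete nonorientable maxfaces of genus one with $\deg g=4$ are those with $g=s^*/s$ and $\eta=is^2dz/z$, where $s$ and $s^*$ have no common zero and $s$ has one of the following forms.
\begin{enumerate}
\item $s=z^{-2}+bz^{-1}+c+dz$, with $c^2+2bd=0$ and $|b|^2+|d|^2=1+|c|^2$.
\item $s=\dfrac{z+r}{z-r}+c+\dfrac bz+dz$, with $r>0$, $|b|\neq|d|$, and
\begin{gather*}
c+b/r+dr=0,\qquad (c-1)^2+2b(d-2/r)=0,\\
\Re s^*(r)=0,\qquad |c|^2-|b|^2-|d|^2=1+2\Re(rb-d/r).
\end{gather*}
\end{enumerate}
\end{Prop}

\begin{proof}
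Put the end of odd pole order at $\{0,\infty\}$.
Then $z\eta/dz$ is a square, and we obtain $g$ and $\eta$ as in Lemma \ref{le:spin}.
In type $(1;5)$ take $g(0)=0$.
This gives the first form of $s$, and the equations say that $\eta$ and $g\eta$ have no residue at $0$.

In type $(1;3,2)$ put the embedded end at $z=r>0$, with $g(r)=0$.
This gives the second form, and $|b|\neq|d|$ means $|g(0)|\neq1$.
The period condition at $r$ says that $\Res_r\eta=0$ and $\Res_rg\eta\in\R$.
At $0$ it says that $\Res_0\eta=\Res_\infty\eta$ and $\Res_0g\eta\in\R$.
By the residue theorem the former becomes $\Res_0\eta=0$.
These are the four equations.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Existence}\label{sec:exis}
We now construct surfaces with two catenoidal ends in higher genus.
As in \cite{LM}, \cite{KY} and \cite{FK}, we use a cyclic covering of the sphere.
Let $k\geq4$ be even, let $c=\cos\theta$ with $0<\theta<\pi/2$, and let $\overline{M_k}$ be the compact Riemann surface of
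\[
w^k=\frac{z^2-2cz+1}{z^2+2cz+1}.
\]
It has genus $k-1$.
Let $M_k$ be the complement of the four branch points $z=\pm e^{\pm i\theta}$, and define
\begin{equation}\label{eq:wd}
I(z,w)=\Bigl(-\frac1{\bar z},-\frac1{\bar w}\Bigr),\qquad g=zw,\qquad g\eta=\frac{-4iz\,dz}{(z^2+1)^2-4c^2z^2}.
\end{equation}
Over the circle $z=e^{i\varphi}$ we have $g\eta=d\varphi/(\cos^2\varphi-c^2)$, from which \eqref{eq:I} follows.
The zeros of $g\eta$ are simple and are exactly the zeros and poles of $g$ on $M_k$.
At each puncture, $g$ has a simple zero or pole and $g\eta$ has a simple pole.
So $\Phi$ has no zeros or poles on $M_k$, and it has double poles at the punctures.

\begin{Thm}[Existence]\label{th:ex}
For each even $k\geq4$ there is exactly one $c\in(0,1)$ for which \eqref{eq:wd} satisfies the period condition.
The resulting complete nonorientable maxface has genus $k$ and two catenoidal ends.
\end{Thm}

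\begin{proof}
The form $g\eta$ comes from the $z$-sphere and has real nonzero residues, so its real periods vanish.
It remains to make the closed form $\Psi=g^2\eta+\bar\eta$ exact.
We have $I^*\Psi=\Psi$.
The deck transformation $w\mapsto\mu w$, $\mu^k=1$, multiplies $\Psi$ by $\mu$ and fixes the punctures.
Hence $\Psi$ has no periods around the punctures, and near each of them it has a unique primitive that transforms in the same way.
For an arc $\Gamma$ joining two punctures, these primitives define the finite part $\Per(\Gamma)$ of $\int_\Gamma\Psi$.

The preimage of $|z|=1$ is a graph whose complement consists of disks, so it carries $H_1(\overline{M_k},\Z)$.
Consider the disk over $|z|<1$ on which $w(0)=1$.
Let $\Gamma_1,\dots,\Gamma_4$ be its sides, passing over $1,i,-1,-i$.
Since $\Gamma_j$ minus a translate of itself is a cycle, $\Psi$ is exact if and only if all $\Per(\Gamma_j)$ vanish.

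On this disk $w(-z)=1/w(z)$.
We have $w>0$ on $\Gamma_1$, and $\arg w=\psi$ on $\Gamma_2$, where $|\psi|=\pi/k$.
So $I(\Gamma_1)$ is the image of $\Gamma_3$ under $w\mapsto-w$, and $I(\Gamma_2)$ is the image of $\Gamma_4$ under $w\mapsto-e^{2i\psi}w$. Therefore
\[
\Per(\Gamma_3)=-\Per(\Gamma_1),\qquad \Per(\Gamma_4)=-e^{-2i\psi}\Per(\Gamma_2).
\]
Since $\sum\Per(\Gamma_j)=0$, we get $\Per(\Gamma_2)=\Per(\Gamma_4)=0$.
The only remaining condition is the vanishing of
\[
\Per(\Gamma_1)=2\,\mathrm{f.p.}\!\int_0^\theta\frac{(w+1/w)\cos\varphi}{\cos^2\varphi-c^2}\,d\varphi.
\]
Put $u=(1-c)/(1+c)\in(0,1)$ and substitute $w^k=uv$.
Then $u^{1/k}\sin\theta\,\Per(\Gamma_1)$ equals
\[
\frac{\Gamma(-1/k)\,\Gamma(1/2)}{\Gamma(1/2-1/k)}
+\int_0^1\left(\frac{(1+(uv)^{2/k})(1+uv)}{\sqrt{1-u^2v}}-1\right)\frac{dv}{v^{1+1/k}\sqrt{1-v}},
\]
where the first term is the finite part of a beta integral.
That term is negative because $k>2$.
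The integral converges, and it increases strictly from $0$ to $+\infty$ as $u$ runs through $(0,1)$.
So there is exactly one solution.
\end{proof}

\begin{Cor}\label{co:emb}
A complete nonorientable maxface of genus $k$ with all ends embedded exists if and only if $k$ is even.
For each even $k$ there is one with two ends which is embedded outside a compact set.
\end{Cor}

\begin{proof}
The necessity is part of Theorem \ref{th:FL}.
For the converse, take $\KB_6$ if $k=2$, and the surface of Theorem \ref{th:ex} if $k\geq4$.
The two ends are graphs over the $(x_1,x_2)$-plane with opposite nonzero logarithmic growth, so they are disjoint outside a compact set.
\end{proof}

\section{Symmetry}\label{sec:sym}
A \emph{symmetry} of $f'$ is a conformal automorphism of $M'$ that is induced by an isometry of $\L^3$. The identity is counted as a symmetry.

\begin{Prop}
The surfaces $\KB_1$, $\KB_2$ and $\KB_6$ have four symmetries.
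Each of $\KB_3$, $\KB_4$, $\KB_5$ has exactly one nontrivial symmetry.
It is, respectively, the rotation by $\pi$ about a spacelike line, the reflection in a timelike plane, and the reflection in a point.
\end{Prop}

\begin{proof}
An automorphism of $M'$ has a unique holomorphic lift $T(z)=\pm z+c$ to $\C/\Lambda$, with $c\in\R+iK'\Z$.
For all six surfaces the limit normals are vertical.
Hence $T$ is a symmetry if and only if $s\circ T$ is a constant multiple of $s$ or of $s^*$.

In the one-ended case $T$ preserves $\{p,q\}$.
Apart from the identity, the candidates are $T_1(z)=p+q-z$ and, when $2\delta\in\Lambda$, also $T_2(z)=2p-z$ and $T_3(z)=z+\delta$.

For $\KB_1$, $\KB_2$, $\KB_3$, the number $\kappa$ is real, so $s\circ T_1=-s^*$ and $T_1^*\Phi=(-\phi_1,\phi_2,-\phi_3)$.
For $\KB_1$ and $\KB_2$ we also have $s\circ T_2=s$, while $2\delta\notin\Lambda$ for $\KB_3$.

For $\KB_4$ we have $s\circ T_3=s^*$, so $T_3^*\Phi=(\phi_1,-\phi_2,\phi_3)$.
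But $s\circ T_2=A-\kappa h$ is not a multiple of $s$ or $s^*$.
For $\KB_5$ we have $s\circ T_2=s$, so $T_2^*\Phi=-\Phi$.
But $s\circ T_3=B+\gamma$ is not a multiple of $s$ or $s^*$, since $\gamma\notin\R$.

For $\KB_6$, a symmetry must carry $\{p_1,p_2\}$ to itself or to $\{p_1+K,p_2+K\}$.
Since $2\lambda\notin\Lambda$, there are four such maps.
They are generated by $z\mapsto z+K$ and $z\mapsto p_1+p_2-z$, which send $s$ to $s^*$ and to $s$.
\end{proof}

\begin{Rem}
By \cite[Theorem B]{FuL}, a complete one-ended maxface of genus two with $\deg g=4$ and at least four symmetries is one of the two surfaces constructed there.
So $\KB_1$ and $\KB_2$ are those surfaces, and $\KB_3,\dots,\KB_6$ are new.
\end{Rem}

\end{document}
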